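\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}
\newtheorem*{mainthm}{Theorem \ref{MainThm}}
\newtheorem*{maincor}{Corollary \ref{MainCor}}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bR}{\mathbb{R}}

\begin{document}

\title{Affine Invariant Submanifolds with a Cyclic Class of Cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cM$ be an affine invariant submanifold of rank at least three with no rel. We prove that if one equivalence class of cylinders in $\cM$ is glued cyclically, in a sense defined below, then $\cM$ is a full locus of covers of a stratum of Abelian or quadratic differentials. There is no restriction on the genus, the orders of the zeros, or the number of cylinders in the class. The conclusion holds, in particular, whenever an involution with derivative $-\mathrm{Id}$ preserves each cylinder of one class.
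\end{abstract}

\section{Introduction}

The Lyapunov exponents of a translation surface depend only on its orbit closure, which is an affine invariant submanifold (AIS) by \cite{EM, EMM}. Aulicino \cite{Au} showed that an AIS with completely degenerate Kontsevich-Zorich spectrum is an arithmetic Teichm\"uller curve, and by \cite{Mo, AN} there are exactly two such curves. His argument starts from a configuration in which parallel cylinders are glued top to bottom in a cycle, and it proceeds by producing a covering of a torus. Apisa \cite{Ap2} treated the higher rank analog, in which the core curves of every cylinder decomposition span as little homology as possible.

Behind these results is the problem of deciding when an AIS consists of covers. Mirzakhani conjectured that this always happens in rank at least two. There are counterexamples in rank two \cite{MMW, EMMW}, and Apisa and Wright \cite{AW2} ask whether every AIS of rank at least three is a full locus of covers. The answer is yes in hyperelliptic components \cite{Ap1}, in rank at least $g/2+1$ \cite{AW2}, and for the orbit closures associated with totally geodesic submanifolds \cite{Ji, Con}. Orbit closures in which every cylinder is free or has a twin are classified in \cite{AW3}.

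We give a criterion that involves a single class of cylinders. Let $\bC$ be an equivalence class of $\cM$-parallel cylinders. One can always deform the surface in $\cM$, keeping these cylinders, until they are horizontal and their closures cover the surface. We call the result a \emph{filling deformation} of $\bC$. Its horizontal saddle connections fall into classes of $\cM$-parallel ones.

\begin{definition}
The class $\bC$ is \emph{cyclic} if, on every filling deformation, every class of horizontal saddle connections contains a cycle. A \emph{cycle} is a sequence $s_1,\ldots,s_k$, with $k\geq 1$, for which there are cylinders $C_1,\ldots,C_k$ in $\bC$ such that $s_j$ is on the top of $C_j$ and on the bottom of $C_{j+1}$, indices being read modulo $k$.
\end{definition}

\begin{mainthm}
Let $\cM$ be an AIS of rank at least three with no rel. If $\cM$ has a cyclic class of cylinders, then $\cM$ is a full locus of covers of a component of a stratum of Abelian or quadratic differentials. Moreover, the class is the preimage of a single cylinder under a translation covering.
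\end{mainthm}

The hypothesis says nothing about lengths, heights, or the other cylinders of $\cM$. It holds for all loci of covers of $\mathcal{H}(2r-2)$ branched only over the zero, whatever their degree. It can also be forced by symmetry.

\begin{maincor}
Let $\cM$ be an AIS of rank at least three with no rel that consists of holonomy double covers. If the holonomy involution preserves each cylinder of some equivalence class, then $\cM$ is a full locus of covers.
\end{maincor}

In a hyperelliptic component the involution preserves every cylinder. The corollary therefore contains Apisa's theorem for $\mathcal{H}^{hyp}(2g-2)$ in rank at least three, and extends it to quadratic differentials of any genus that have one class consisting of envelopes.

We do not answer the question of Apisa and Wright in full. We assume that there is no rel, and not every class in a locus of covers is cyclic. For instance, if a quadratic differential has one cylinder, with two lifts, then a saddle connection glued from its top to its top lifts to a class with no cycle.

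Arguments by induction on the boundary have difficulty with degenerations that disconnect the surface, see \cite{AW1, AW2}. Our proof has no induction and allows such degenerations. We first show that the classes of horizontal saddle connections are linearly independent. We then shrink any subset of them and rotate it by $\pi$. This yields identities which force the boundaries of the cylinders to be periodic words, and the covering is read off from these words. The essential inputs are Wright's cylinder deformation theorem \cite{Wr} and the description of the boundary in \cite{MW, CW, AW2}. The rotation is a relative of Rauzy-Veech induction. The comparison of heights in Section \ref{MainSect} is in the spirit of \cite{Ap1}, and cycles in a different directed graph play a central role in \cite{AW2}.

\section{Preliminaries}

\noindent \textbf{Rank and Rel:} Let $X$ be a translation surface in an AIS $\cM$, with differential $\omega$ and zeros $\Sigma$. Let $V\subset H^1(X,\Sigma,\bR)$ be the real tangent space of $\cM$, and let $p$ be the projection to absolute cohomology. By \cite{AEM}, $p(V)$ is symplectic. Its dimension is $2r$, where $r$ is the \emph{rank}. Throughout the paper $r\geq 3$ and $\cM$ has \emph{no rel}, meaning that $p$ is injective on $V$. We put
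$$d=2r-1\geq 5.$$
A relative homology class $z$ is regarded as a linear functional on $V$, and $z^{\#}\in V$ is defined by $\langle z^{\#},v\rangle=v(z)$. Saddle connections or cylinders are \emph{$\cM$-parallel} if their functionals are proportional.

\

\noindent \textbf{Loci of Covers:} Following \cite{AW1}, $\cM$ is a \emph{full locus of covers} of a component of a stratum if its surfaces cover surfaces of that component, in such a way that every deformation of the base gives a cover in $\cM$. Degree one is allowed.

\

\noindent \textbf{Cylinder Deformations:} Let $\bC=\{C_1,\ldots,C_n\}$ be an equivalence class of $\cM$-parallel cylinders, with heights $h_i$ and consistently oriented core curves $\gamma_i$. As functionals, the $\gamma_i$ are positive multiples of one functional $\gamma$. Let $\gamma_i^*\in H^1(X,\Sigma,\bR)$ count crossings of $\gamma_i$ from bottom to top. These classes are linearly independent. The cylinder deformation theorem \cite{Wr} states that
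$$\sigma:=\sum_i h_i\gamma_i^*\in V.$$

\begin{lemma}
\label{Twist}
If $v\in V$ and $p(v)$ is a linear combination of the $p(\gamma_i^*)$, then $v\in\bR\sigma=\bR\gamma^{\#}$. Along a path in $\cM$ on which the $C_i$ persist, they remain an entire equivalence class and the ratios of their heights are constant.
\end{lemma}

\begin{proof}
The functional $\langle v,\cdot\rangle$ is a combination of the $\gamma_i$, so $v\in\bR\gamma^{\#}$. This applies to $\sigma\neq 0$. For the second claim, apply the first at any point of the path to the class containing the $C_i$ and to the original vector $\sigma$.
\end{proof}

\noindent \textbf{Degenerations:} We use two kinds of degeneration along paths in $\cM$. Each contracts a union $\Gamma$ of saddle connections.
\begin{itemize}
\item[(a)] The surface is horizontally periodic. The lengths of the horizontal saddle connections in $\Gamma$ tend to zero, while the other lengths and all circumferences have positive limits.
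\item[(b)] The class $\bC$ is horizontal, and no saddle connection has $\bC$ on both of its sides. The heights of the cylinders in $\bC$ tend to zero, and $\Gamma$ is the union of the vertical saddle connections that cross one of them from its bottom to its top.
\end{itemize}
In both cases the limit $X'$ is a finite area translation surface, possibly disconnected, with marked points $\Sigma'$. The collapse map identifies $X\setminus(\Gamma\cup\Sigma)$ with $X'\setminus\Sigma'$ up to homotopy. The saddle connections in $\Gamma$ span the vanishing cycles.

\begin{lemma}
\label{Vanish}
Suppose that all saddle connections in $\Gamma$ are $\cM$-parallel to $s\subset\Gamma$. Then $s^{\#}$ vanishes on every closed curve in $X\setminus(\Gamma\cup\Sigma)$.
\end{lemma}

\begin{proof}
By \cite{MW} and \cite[Thm. 1.2]{CW}, $X'$ lies in an invariant subvariety whose tangent space $V'$ is the annihilator in $V$ of the vanishing cycles. Thus $V'=\{v\in V: v(s)=0\}$. The vector $s^{\#}$ belongs to $V'$ and is orthogonal to $V'$. By \cite[Sect. 3]{AW2}, the intersection form of $X'$ is the restriction of that of $X$, and the image of $V'$ in $H^1(X',\bR)$ is symplectic, even when $X'$ is disconnected. Hence $s^{\#}$ has image zero in $H^1(X',\bR)$.
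\end{proof}

\subsection{Filling Deformations}

Every class has a filling deformation. To see this, make $\bC$ horizontal and perturb $\operatorname{Re}\omega$ so that there is no vertical saddle connection. Then $X$ is a union of zippered rectangles over the core curves. Replace $\operatorname{Im}\omega$ by $(1-t)\operatorname{Im}\omega+t\sigma$. Each vertical segment from $\gamma_i$ to a zero keeps length at least $h_i/2$ for $0\leq t\leq 1$. So this is a path in $\cM$, and $\bC$ fills the surface at $t=1$.

On a filling deformation $\operatorname{Im}\omega=\sigma$. We call the horizontal saddle connections \emph{edges}, orient them to the right, and denote their union by $G$. The graph $G$ need not be connected. The top and the bottom of a cylinder are its \emph{sides}. If $v\in V$ is positive on all edges, then moving $\operatorname{Re}\omega$ linearly to $v$ is a path of filling deformations.

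\begin{lemma}
\label{Coboundary}
If $v\in V$ restricts to a coboundary on $G$, then $v\in\bR\sigma$. In particular, the edges span a subspace of $V^*$ of dimension $d$.
\end{lemma}

\begin{proof}
The complement of the core curves retracts onto $G$, so $p(v)$ is a combination of the $p(\gamma_i^*)$. Now use Lemma \ref{Twist}.
\end{proof}

\section{Independence of the Edge Classes}

From now on $\bC$ is cyclic and $X$ is a filling deformation. The next lemma is the only place where the hypothesis is used.

\begin{lemma}
\label{Indep}
There are exactly $d$ classes of $\cM$-parallel edges, and they are linearly independent.
\end{lemma}

\begin{proof}
The edges generate a pointed polyhedral cone of dimension $d$ containing $\gamma$. Choose linearly independent edges $s_1,\ldots,s_d$ on extreme rays. For each $j$ there is a vector in $V$ that vanishes on the class of $s_j$ and is positive on all other edges, hence on $\gamma$. Moving $\operatorname{Re}\omega$ to it is a degeneration of type (a). By Lemma \ref{Vanish}, $s_j^{\#}$ vanishes on the closed curves that avoid $\Sigma$ and the class of $s_j$.

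Suppose there is a further class. A cycle in it gives a closed curve $z$ that crosses cylinders upward and meets $G$ only in interior points of edges of that class. Then $s_j^{\#}(z)=0$ for all $j$. Since $\sigma\in\bR\gamma^{\#}$ is a combination of the $s_j^{\#}$, we get $\sigma(z)=0$. But $\sigma(z)$ is a nonempty sum of heights.
\end{proof}

We call the $d$ classes \emph{letters}. Choose a positive generator for each, denoted by the same symbol, so that $\gamma$ is the sum of the letters. An edge with letter $T$ is then $\ell T$ for some $\ell>0$, which we call its \emph{length}. Every side is a multiple of $\gamma$, so on a given side all letters have the same positive total length. In particular, the edges with any one letter have the same total length $\Lambda$.

Orient each side so that its cylinder is on the right. An edge appears once on a top and once on a bottom. We call these two appearances \emph{darts}, and write them as $a$ and $\bar a$, with $\ell(a)=\ell(\bar a)$. A side is a cyclic word of darts. If $b$ follows $a$, then the pair $(a,b)$ is a \emph{corner} of angle $\pi$, and the next corner at the same vertex begins with $\bar b$. A \emph{run} is a maximal string of consecutive darts with the same letter.

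Let $F$ be a nonempty proper set of letters, and let $a$ be a dart whose letter is not in $F$. Let $w_F(a)$ be the maximal string of darts with letters in $F$ that immediately follows $a$. It may be empty. Let $|w_F(a)|\in\bR^F$ record the total length of each letter in it.

\begin{lemma}
\label{HalfTurn}
For each letter $T\notin F$ there is a vector $c\in\bR^F$ such that
\begin{equation}
\label{Identity}
|w_F(a)|+|w_F(\bar a)|=\ell(a)\,c
\end{equation}
for all darts $a$ with letter $T$. The mirror statement, for the strings preceding $a$ and $\bar a$, also holds.

Furthermore, there is a filling deformation, called the \emph{half-turn} of $F$, with the same darts, letters, and lengths, whose sides are obtained as follows. For every dart $b$ with letter outside $F$, the maximal $F$-string preceding $b$ is removed and reinserted immediately after $\bar b$.
\end{lemma}

\begin{proof}
By Lemma \ref{Indep} there is $v_0\in V$ equal to $0$ on the letters in $F$ and $1$ on the others, and there is $v_1\in V$ with these values exchanged. Move $\operatorname{Re}\omega$ to $v_0+\varepsilon v_1$ for a small $\varepsilon>0$, and then follow the periods
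$$v_0+\varepsilon e^{i\theta}v_1+i\sigma,\qquad 0\leq\theta\leq\pi.$$
For $\theta\leq\pi/2$, the surface is glued from annuli, each lying between two broken lines that move weakly to the right.

At $\theta=\pi/2$ the edges in $F$ are vertical. Let $t$ be an edge with letter $T\notin F$ and darts $a,\bar a$. The $F$-string preceding $a$, the edge $t$, and the $F$-string preceding $\bar a$ form a staircase going up, right, and up. Replace $t$ by the segment $t'$ joining the ends of this staircase. This exchanges two thin, possibly degenerate, triangles between the annuli along $t$, and it moves the two strings as in the statement. Once this has been done for all $t$, each edge in $F$ has passed from a top to a bottom and vice versa. So the new broken lines move to the right for $\pi/2<\theta\leq\pi$. The cylinders persist throughout, and at $\theta=\pi$ we reach a filling deformation.

Its edges are the reversed edges in $F$ and the segments $t'$. As a functional, $t'$ is the sum of $\ell(a)T$ and the two strings. By Lemma \ref{Indep} there are again only $d$ classes. Hence all $t'$ coming from the same letter are $\cM$-parallel, which is the mirror statement. Letting $\theta$ decrease to $-\pi$ instead gives (\ref{Identity}).
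\end{proof}

A half-turn does not change the total length of any letter. The new sides are again proportional to each other, so all of the above applies after any sequence of half-turns.

\section{The Boundary Words}

In this section we prove that the sides are periodic and that their gluing respects the periods.

\begin{proposition}
\label{Words}
After finitely many half-turns, there is a family of cyclic words, called \emph{circuits}, of one of the following two types:
\begin{itemize}
\item two different words, each containing every letter once, with length $1$;
\item one word, not a square, in which every letter occurs either twice with length $1$, or once with length $2$.
\end{itemize}
Each component $K$ of $G$ has a \emph{scale} $\mu>0$ such that every side on $K$, read as a word of runs, is a power of a circuit with lengths multiplied by $\mu$. The gluing $a\mapsto\bar a$ exchanges the two occurrences of a letter of length $1$, and reflects an occurrence of length $2$ in its midpoint.
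\end{proposition}

\subsection{Forks and Strands}

For distinct letters write $T\to S$ if some dart with letter $T$ is followed by one with letter $S$. This directed graph is strongly connected because each side contains every letter.

If $T\to S$, then (\ref{Identity}) with $F=\{S\}$ has $c>0$. So every edge with letter $T$ has a dart followed by $S$, and $T$ has at most two successors. If it has two, we say that $T$ \emph{forks}. In that case $a$ and $\bar a$ are followed by the two different successors, and every run of $T$ is a single dart. The mirror statements hold for predecessors, and a letter with two predecessors \emph{merges}.

Summing (\ref{Identity}) over the edges with letter $T$ shows that the runs of $S$ that follow $T$ have total length $c\Lambda$. Therefore, for $T\to S$ and $F=\{S\}$,
\begin{equation}
\label{Const}
c=1 \text{ if $S$ merges,}\qquad c=2\text{ otherwise.}
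\end{equation}

\begin{lemma}
\label{Test}
Let $T$ fork, with successors $N$ and $Q$. Let $J$ be a set of letters containing $N$ but neither $T$ nor $Q$, and let $R\notin J\cup\{T\}$. Assume that $R\neq Q$, or that $Q$ has no successor in $J$. Consider the darts $a$ with letter $T$ that are followed by $N$. Then $w_J(a)$ is followed by $R$ either for all of them or for none.
\end{lemma}

\begin{proof}
Let $F=J\cup\{R\}$. The $R$-coordinate of $|w_F(a)|$ is positive exactly when $w_J(a)$ is followed by $R$. It suffices to show that this coordinate is a constant multiple of $\ell(a)$. If $R\neq Q$, then $w_F(\bar a)$ is empty and we use (\ref{Identity}). If $R=Q$, then $w_F(\bar a)=w_{\{Q\}}(\bar a)$, and we subtract (\ref{Identity}) for $\{Q\}$ from (\ref{Identity}) for $F$.
\end{proof}

Assume for now that some letter forks. A \emph{strand} is a maximal path of arrows $T\to S$ in which $T$ does not fork and $S$ does not merge. It may consist of one letter. The strands partition the letters. A side that enters a strand traverses all of it, and we call such a traversal a \emph{passage}. The letters before and after a passage are its \emph{entrance} and \emph{exit}.

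\begin{lemma}
\label{Strands}
The first letter of a strand merges if and only if its last letter forks.
\end{lemma}

\begin{proof}
Suppose that the last letter of a strand $J$ forks and that the first has a single predecessor $T$. By maximality $T$ forks. The only arrow into $J$ comes from $T$. If $T$ belonged to $J$, then $J$ would contain all letters and none would merge, which is impossible because some letter forks. So $T\notin J$. Choose an exit $R\neq T$ of $J$. By Lemma \ref{Test}, all passages through $J$ have exit $R$, contradicting the fork. The converse is the mirror image.
\end{proof}

Call a strand, and each of its letters, \emph{short} if it begins with a merge and ends with a fork, and \emph{long} otherwise. A long strand is entered from a short strand and exits to a short strand. A short strand has two entrances and two exits, each used by half of its passages.

\begin{lemma}
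\label{Lengths}
Each component of $G$ has a scale $\mu$ with the following properties.
\begin{itemize}
\item A run of a short letter is one dart of length $\mu$. The passages containing $a$ and $\bar a$ have different entrances or different exits.
\item A run of a long letter has length $2\mu$. Either $a$ and $\bar a$ are both entire runs, or one is the first half of its run and the other is the second half of its run.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z$ be short. If $Z$ is first in its strand, then it merges, so its runs are single darts and $a,\bar a$ have different entrances. Otherwise $Z$ is not an exit of the strand. Apply (\ref{Identity}) with $F$ consisting of the letters after $Z$ in the strand and one exit. It shows that each edge with letter $Z$ has a dart that ends its run and whose passage takes this exit. This holds for both exits, so runs are single darts and $a,\bar a$ have different exits.

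Let $Z\to Z'$ be an arrow inside a short strand, and let $a'$ be the dart following a dart $a$ with letter $Z$. By (\ref{Const}) and its mirror image,
$$\sum_a\ell(a)^2=\sum_a\ell(a)\ell(a')=\sum_a\ell(a')^2.$$
Hence $\ell(a')=\ell(a)$. The same equality holds for an arrow from a fork to a merge, by (\ref{Const}). Next let $F$ be a long strand, entered after a dart $a$. Then $w_F(\bar a)$ is empty, and (\ref{Identity}), with its constant found by summation, shows that every run in the passage has length $2\ell(a)$. By the mirror argument this is also twice the length of the dart after the passage. So each side has a scale $\mu$. Write $\mu(a)$ for the scale of the side containing $a$.

For a short letter, $\mu(a)=\ell(a)=\mu(\bar a)$. For a long letter, (\ref{Const}) says that $\ell(a)$ is the sum of $\mu(b)$ over those $b\in\{a,\bar a\}$ that end their runs. Likewise it is the sum over those that begin their runs. If both darts end their runs, then
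$$\mu(a)+\mu(\bar a)=\ell(a)\leq 2\min(\mu(a),\mu(\bar a)),$$
so the scales agree and both darts are entire runs. If $a$ does not end its run, then $\bar a$ does, and $\ell(a)=\mu(\bar a)$. Thus $\bar a$ is a second half and does not begin its run. So $a$ begins its run and $\ell(a)=\mu(a)$. In all cases $\mu(a)=\mu(\bar a)$, and $\mu$ is constant on components of $G$.
\end{proof}

The next lemma excludes a configuration that would produce rel.

\begin{lemma}
\label{NoRel}
There are no short letters $T\neq Q$ with the following property: some set of vertices contains exactly one end of each edge with letter $T$ or $Q$, and around each of these vertices the letters are alternately $T$ and $Q$.
\end{lemma}

\begin{proof}
At such a vertex the edges with letter $T$ are all incoming and those with letter $Q$ are all outgoing, or conversely. Assign the value $\mu$ or $-\mu$ to the vertex accordingly, and assign $0$ to all other vertices. The coboundary of this function is the restriction to $G$ of a vector in $V$ equal to $1$ on $T$, $-1$ on $Q$, and $0$ on the other letters. This contradicts Lemma \ref{Coboundary}.
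\end{proof}

\subsection{Entrances Determine Exits}

Among all surfaces obtained from $X$ by half-turns, choose one with the largest number of forking letters, and call it $X$ again.

\begin{lemma}
\label{Determined}
If some letter forks, then in every short strand the entrance of a passage determines its exit.
\end{lemma}

\begin{proof}
Let $I$ be a short strand, with first letter $B$ and last letter $E$. Each entrance and each exit is used by half of the passages, so it suffices to treat one entrance.

\medskip
\noindent\emph{Case 1: there is another short strand.} By strong connectivity, $I$ is reached from the last letter $T$ of another short strand, either directly or through a long strand $L$. If $T\to B$, take $L=\emptyset$. Put $J=L\cup I$, and let $Q\notin J$ be the other successor of $T$.

Suppose that $E\to B$. Then (\ref{Identity}) for $T$ and $F=J$, together with Lemma \ref{Lengths}, shows that a side arriving from $T$ always makes the same number of consecutive passages through $I$. Half of the passages have entrance $E$, so this number is two, and we are done.

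Otherwise both exits lie outside $J$. Lemma \ref{Test} finishes the proof unless the exits are $T$ and $Q$, and $Q\to B$. In that situation $Q$ merges and ends its strand, so it forks. Repeat the argument with $Q$ in place of $T$. It succeeds unless $Q\to T$ and $T\to B$. We are left with the arrows
$$E\to T,\quad E\to Q,\quad T\to Q,\quad Q\to T,\quad T\to B,\quad Q\to B.$$
There are then no letters outside $I\cup\{T,Q\}$, so $B\neq E$ and exactly three letters fork. We show that this cannot occur.

Apply Lemma \ref{Test} to the fork $E$, with $J=\{T\}$ and $R=B$. The strings of three darts with middle letter $T$ are either
$$\text{(i) } ETQ \text{ and } QTB, \qquad\text{or}\qquad \text{(ii) } ETB \text{ and } QTQ.$$
The same alternative holds with $T$ and $Q$ exchanged. If (ii) holds for both, then some side contains only $T$ and $Q$, which is false. If (i) holds for both, then a corner $TQ$ is followed around its vertex by a corner $QT$, and conversely. This contradicts Lemma \ref{NoRel}. So we may assume (ii) for $T$ and (i) for $Q$. The half-turn of $\{E\}$ then produces the strings $TEQ$ and $QEB$, while $TB$ and $QT$ survive. Now $E$, $T$, $Q$, and the letter before $E$ in $I$ all fork, contradicting maximality.

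\medskip
\noindent\emph{Case 2: $I$ is the only short strand.} Exactly one letter forks, and at least one exit of $I$ leads into a long strand. Let $Z$ be the last letter of that strand.

Suppose that $B\neq E$. If there are at least two long letters, then after the half-turn of $\{Z\}$ both $B$ and $E$ fork. If $Z$ is the only long letter, then $E\to B$ and $I$ has at least three letters. After the half-turn of $\{E\}$, both $B$ and the letter before $E$ fork. Either outcome contradicts maximality.

Hence $B=E$, and there is a second long strand. Let $N$ be its first letter. Let $b$ be a dart with letter $B$ preceded by $Z$. After the half-turn of $\{Z\}$, the dart $\bar b$ is followed by $Z$, and $b$ is followed by $N$ exactly when it was before. By (\ref{Identity}) with $F=\{N\}$, this happens for all such $b$ or for none.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Words}]
Suppose that some letter forks. By Lemma \ref{Determined}, each short strand has two types of passage, each long strand has one, and the type of a passage determines the type of the next. The types therefore fall into disjoint closed circuits, and each side is a power of one of them. Each circuit contains every letter. So either there is one circuit, or there are two and no long letters. Since some letter forks, two circuits are different, and a single circuit is not a square. Lemma \ref{Lengths} gives the remaining claims.

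Now suppose that no letter forks after any sequence of half-turns. Then the directed graph of letters is always one cycle of length $d$. We claim that a vertex with a corner $TT$ meets no letter $Z\neq T$. Otherwise, consider the corresponding vertex of the ribbon graph in which $Z$ is contracted. The half-turn of $\{Z\}$ shifts the runs of $Z$ by one corner around this vertex. Repeating it produces $TZT$, which is impossible since $d>2$.

By (\ref{Identity}), no edge has both ends at such vertices. Thus a run has one or two darts, and the reverse of a run with one dart is again a run. Let $2\mu$ be the largest length of a run on a component $K$. If a run of this length is one dart $a$, then by (\ref{Const}) its length is the average of the lengths of the runs following $a$ and $\bar a$. If it is $a_1a_2$, then the runs following $\bar a_1$ and $a_2$ have lengths $2\ell(a_1)$ and $2\ell(a_2)$. In either case these runs have length $2\mu$. In the second case $\ell(a_1)=\ell(a_2)=\mu$, and the run preceding $\bar a_2$ also has length $2\mu$. So the maximum propagates along sides and across edges. All runs on $K$ have length $2\mu$, and the proposition holds with one circuit in which every letter has length $2$.
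\end{proof}

\section{Proof of the Main Theorem}
\label{MainSect}

Let $X$ be as in Proposition \ref{Words}. A \emph{junction} is a point of a circuit between two runs. Every corner of $X$ between two runs lies over a junction. It remains to match the two sides of each cylinder.

\begin{proposition}
\label{Match}
All components of $G$ have the same scale, and all cylinders in $\bC$ have the same height. If there are two circuits, then one is carried by all tops and the other by all bottoms. Moreover, one can choose a junction on each circuit, and arcs $\tau_i$ crossing $C_i$ between corners over the chosen junctions, so that all $\tau_i$ define the same functional on $V$.
\end{proposition}

\begin{theorem}
\label{MainThm}
Let $\cM$ be an AIS of rank at least three with no rel. If $\cM$ has a cyclic class of cylinders, then $\cM$ is a full locus of covers of a component of a stratum of Abelian or quadratic differentials. Moreover, the class is the preimage of a single cylinder under a translation covering.
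\end{theorem}

\begin{proof}
Form one cylinder whose top and bottom each carry a single copy of the appropriate circuit, at the common scale, with the chosen junctions differing by the period of $\tau_1$. Glue the top to the bottom by the rule in Proposition \ref{Words}, and call the resulting translation surface $Y$. By Proposition \ref{Match}, each $C_i$ covers this cylinder by a translation that respects the circuits on both sides. By Proposition \ref{Words} these maps agree along $G$, so they define a translation covering $X\to Y$.

The $d$ letters and $\tau_1$ form a basis of $V^*$. The construction applies to every small real deformation of $X$ in $\cM$, with the same topological covering. If there are two circuits, then the letters and $\tau_1$ are period coordinates for the stratum of $Y$. If there is one, then a rotation by $\pi$ exchanging the sides of the cylinder is an involution of $Y$, and they are period coordinates for the stratum of the quotient quadratic differential. The covering is branched only over vertices and over midpoints of letters of length $2$, and the latter are fixed by the involution. In both cases $V$ is the pullback of the whole tangent space of the stratum, which proves the theorem.
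\end{proof}

\begin{corollary}
\label{MainCor}
Let $\cM$ be an AIS of rank at least three with no rel that consists of holonomy double covers. If the holonomy involution preserves each cylinder of some equivalence class, then $\cM$ is a full locus of covers.
\end{corollary}

\begin{proof}
The involution $\iota$ preserves each cylinder on every filling deformation and exchanges its sides. If an edge $s$ is on the top of $C_i$ and the bottom of $C_j$, then $\iota(s)$ is on the top of $C_j$ and the bottom of $C_i$. The two are $\cM$-parallel because $\iota^*=-1$ on $V$. So the class is cyclic.
\end{proof}

\subsection{Proof of Proposition \ref{Match}}

For junctions $x,y$ of a circuit $W$, let $y-x$ be the sum of the runs from $x$ to $y$. It is well defined in the span of the letters modulo $\gamma$, a space of dimension $d-1$. This gives each junction a position, up to a common translation. Let $P_W$ be the convex hull of the positions.

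For $u\in V$ with $u(\gamma)=0$, let $X_u$ be the deformation of $X$ by $i\varepsilon u$, with $\varepsilon>0$ small. The sides of $X$ become broken lines. The cylinders stay horizontal and touch these lines at the points over the minimum of $u$ on the circuits. This is true for bottoms as well as tops, because bottoms are oriented to the left. Call $u$ \emph{clean} if on each circuit its minimum is attained only at junctions.

\begin{lemma}
\label{Cross}
Let $u$ be clean, and let $\eta$ be a saddle connection of $X_u$ crossing $C_j$ from bottom to top. After a real deformation, there is a degeneration of type (b) whose graph $\Gamma$ contains $\eta$ and crosses every $C_i$. Every saddle connection of $\Gamma$ in $C_i$ equals $(h_i/h_j)\eta$ as a functional.
\end{lemma}

\begin{proof}
Each cylinder touches its broken lines in finitely many points, so no saddle connection has $\bC$ on both sides. Add a multiple of $\sigma$ to the real part to make $\eta$ vertical. Then perturb the real part generically subject to this condition. All vertical saddle connections are now $\cM$-parallel to $\eta$, and evaluating on $\sigma$ gives the ratio $h_i/h_j$. If $\Gamma$ did not cross $C_i$, then $\eta^{\#}(\gamma_i)=0$ by Lemma \ref{Vanish}. But $\eta^{\#}(\gamma_i)=-\gamma_i^{\#}(\eta)$ is a nonzero multiple of $\sigma(\eta)=h_j$.
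\end{proof}

\begin{lemma}
\label{Vertex}
Suppose there is one circuit $W$. Then $P_W$ has a vertex that is the position of only one junction and that lies on an edge of $P_W$ parallel to no letter.
\end{lemma}

\begin{proof}
Suppose first that all junctions have different positions. Any three letters are independent modulo $\gamma$. If every edge of $P_W$ were parallel to a letter, then every two dimensional face would be a parallelogram. So $P_W$ would be a zonotope, with at least $2^{d-1}$ vertices. But there are at most $2d$ junctions, and $d\geq 5$.

If two junctions have the same position, then $W=ww'$, where $w\neq w'$ are orderings of all the letters. The positions are the indicator vectors of the initial segments of $w$ and $w'$, regarded as sets, modulo the vector $(1,\ldots,1)$. Let $A$ be the smallest initial segment of $w$ that is not one of $w'$. It is nonempty and proper, so its position is a vertex of the projected unit cube and belongs to only one junction. A ray from it to another position can be parallel to a letter only if it passes through an initial segment differing from $A$ by one letter. There is one smaller such segment, and there are at most two larger ones. However, at least $d-1\geq4$ edges of $P_W$ meet at each vertex.
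\end{proof}

Choose $u_0$ with $u_0(\gamma)=0$ whose minimum on each circuit $W$ is attained at a single junction $x_W$. With two circuits a generic $u_0$ will do. With one circuit, take $x_W$ to be the junction in Lemma \ref{Vertex}. Lemma \ref{Cross} provides arcs $\tau_i$ crossing $C_i$ between corners over these junctions, such that
$$\tau:=\tau_i/h_i\in V^*$$
is independent of $i$.

Let $m_W(u)=\min_y u(y-x_W)$. Let $W_i^{\pm}$ and $\mu_i^{\pm}$ be the circuits and scales of the top and bottom of $C_i$. For any $u$ with $u(\gamma)=0$, the height of $C_i$ on $X_u$ is
$$h_i+\varepsilon\left(h_i\,u(\tau)+\mu_i^+m_{W_i^+}(u)+\mu_i^-m_{W_i^-}(u)\right).$$
The ratios of heights are constant by Lemma \ref{Twist}. Therefore the function
\begin{equation}
\label{Heights}
\frac{1}{h_i}\left(\mu_i^+m_{W_i^+}+\mu_i^-m_{W_i^-}\right)\quad\text{is independent of } i.
\end{equation}

\subsubsection{Two Circuits}

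\begin{lemma}
\label{Two}
If there are two circuits, then each cylinder carries both, and $\mu_i^+=\mu_i^-$.
\end{lemma}

\begin{proof}
The circuits $W,W'$ are different cyclic orders. They are not reverses of each other, since two adjacent letters would then contradict Lemma \ref{NoRel}. So some letters $S,T$ are adjacent in $W$ but separated in $W'$ by letters $Z,Z'$. The oscillation of $u$ on $W$ is $-m_W(u)-m_W(-u)$. If $u$ is $1$ on $S,T$, is $-1$ on $Z,Z'$, and vanishes on the other letters, then its oscillations on $W$ and $W'$ are $2$ and $1$. If $u$ is $1$ on $S$, is $-1$ on $T$, and vanishes on the others, then both are $1$. Thus $m_W$ and $m_{W'}$ are linearly independent.

Both circuits occur, so (\ref{Heights}) shows that every $C_i$ carries $W$ with scale $\alpha h_i$ and $W'$ with scale $\alpha'h_i$, for constants $\alpha,\alpha'>0$. A component of $G$ of largest scale has sides of both kinds. Hence $\alpha\geq\alpha'$ and $\alpha'\geq\alpha$.
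\end{proof}

\subsubsection{One Circuit}

\begin{lemma}
\label{One}
If there is one circuit, then $\mu_i^+=\mu_i^-$ for all $i$.
\end{lemma}

\begin{proof}
Write $x=x_W$. By (\ref{Heights}), $(\mu_i^++\mu_i^-)/h_i$ is a constant $2\alpha$. Suppose that the lemma fails. Then the least of the numbers $\mu_i^{\pm}/h_i$ is some $\delta<\alpha$. Let $K$ be a component of $G$ of largest scale. Every side on $K$ has $\mu_i^{\pm}/h_i\geq\alpha$.

Choose $u$ whose minimum on $P_W$ is attained exactly on the edge in Lemma \ref{Vertex}. That edge is parallel to no letter, so $u$ is clean. Write the positions of the junctions $y$ on it as $y-x=e(y)\xi$, where $\xi$ is a combination of letters, $e\geq 0$, and the least positive value of $e$ is $1$. Only $x$ has $e=0$. A saddle connection crossing $C_i$ on $X_u$, with ends over $y^+$ and $y^-$, equals
$$h_i\tau+\left(\mu_i^+e(y^+)+\mu_i^-e(y^-)\right)\xi \pmod{\bR\gamma}.$$
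Choose one, $\eta$, with $e=1$ on a side that realizes $\delta$ and $e=0$ on the opposite side. Apply Lemma \ref{Cross} to it. Every saddle connection in the resulting graph satisfies
$$\mu_i^+e(y^+)+\mu_i^-e(y^-)=\delta h_i.$$
Since $\delta<\alpha$, all ends on $K$ lie over $x$. The same is true of the graph obtained from $u_0$.

Consider closed curves in a thin neighborhood of $K$ that avoid $\Sigma$ and pass through no corner over $x$. By Lemma \ref{Vanish}, $\tau^{\#}$ and $\eta^{\#}$ vanish on them. So does $\gamma^{\#}$, because they miss the core curves. Hence so does $\xi^{\#}$.

Let $G_0$ be the ribbon graph with one top and one bottom, both carrying $W$, glued by the rule in Proposition \ref{Words}. Up to scale, every component of $G$ is a branched cover of $G_0$. Evaluation on letters gives a map $V\to H^1(G_0,\bR)$, whose kernel is $\bR\gamma^{\#}$ by Lemma \ref{Coboundary}. The functionals $\tau,\xi,\gamma$ are independent, so $\tau^{\#}$ and $\xi^{\#}$ have independent images.

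Exactly two corners of $G_0$ lie over $x$. Cut the thickened graph from the vertex to the boundary in each of them. If the vertices are different, no homology is lost. If they coincide, the two cuts form one arc. So the closed curves avoiding the cuts span a subspace of codimension at most one in $H_1(G_0,\bR)$. After a small perturbation, a power of each such curve lifts to one of the curves near $K$ considered above. Thus two independent cohomology classes vanish on this subspace, a contradiction.
\end{proof}

\subsubsection{Proof of the Proposition}

\begin{proof}[Proof of Proposition \ref{Match}]
By Lemmas \ref{Two} and \ref{One}, the two sides of each cylinder have the same scale. Since $X$ is connected, all scales are equal. By (\ref{Heights}) all heights are equal, and so are the functionals $\tau_i=h_i\tau$. If there are two circuits, then the circuit changes across every edge and across every cylinder, as does the property of being a top. By connectedness, all tops carry the same circuit.
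\end{proof}

\end{document}
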